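\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\sll}{\mathsf{l}}
\newcommand{\sr}{\mathsf{r}}

\begin{document}
\title[Finiteness results for hidden Markov random fields]
{Finiteness results for hidden Markov random fields: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

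\begin{abstract}
Hidden Markov random fields are the statistical models obtained when the
tree in a tree model is replaced by an arbitrary graph. We determine all
classes of graphs on which the Zariski closures of these models are defined
by equations of bounded degree. They are the classes whose members, once
their bridges are removed, are built from graphs of bounded size by a
bounded number of rounds of gluing along vertices and edges. On every other
class, ten states per vertex already force unbounded degree. We also show
that the restricted Boltzmann machine with a fixed number $m\geq 3$ of
hidden units needs equations of degree at least linear in the number of
visible units. Polynomial-time membership tests reach further than degree
bounds: we give an explicit one for graphs of bounded treewidth. The upper
bounds come from a Noetherian property of nested matrix products, and the
lower bounds from lines that meet a model in many points.
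\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hidden Markov random field describes a collection of discrete random
variables that interact along the edges of a graph and are only partly
visible to an observer. Examples are the general Markov model of
phylogenetics, latent class models, and Boltzmann machines.

To describe such a model, take a finite simple graph $\Gamma$. Each vertex
$v$ carries a non-empty finite set $B_v$ of \emph{states} and a surjection
$o_v:B_v\to O_v$ onto a set of \emph{letters}; the observer sees the letter
rather than the state. We call $v$ \emph{observed} if $o_v$ is injective and
\emph{hidden} if it is constant. The parameters are a vector $\pi_v$
indexed by $B_v$ for each vertex and a $B_u\times B_v$-matrix $A_{uv}$ for
each edge. A word $w\in\prod_v O_v$ has weight
\begin{equation}\label{eq:Psi}
 \Psi(\pi,A)(w)=\sum_{b\,:\ o_v(b_v)=w_v\ \forall v}\ \ \prod_v\pi_v(b_v)
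 \prod_{uv}A_{uv}(b_u,b_v).
\end{equation}
The \emph{model} consists of the probability distributions that are
proportional to such a table for some non-negative parameters. If $\Gamma$
is a tree with observed leaves and hidden internal vertices, this is the
general Markov model. A noisy observation of a vertex is modelled by
attaching an observed leaf to it.

For trees, the Zariski closure of the general Markov model is defined by
equations whose degree is bounded in terms of the number of states. This was
proved by Draisma and Kuttler \cite{DK14}. Draisma and Eggermont \cite{DE15}
extended it to tree models with an Abelian symmetry group, deduced the
existence of a polynomial-time membership test, and suggested that their
methods would apply to further statistical models. Our first theorem says
exactly which graphs share the finiteness property of trees.

Let $D_k(\Gamma)$ be the least $D$ such that, for every model on $\Gamma$
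with at most $k$ states per vertex, the Zariski closure of the cone over the
model is defined by equations of degree at most $D$. A \emph{$c$-gluing} is
a graph obtained as follows. Start from a graph with at most $c$ vertices.
In each of $c$ rounds, glue on any number of graphs with at most $c$
vertices, each along one vertex or one edge of a graph from the previous
round. A graph is \emph{$c$-tame} if, after all its bridges are deleted,
every connected component is a $c$-gluing. Thus trees are $1$-tame.

\begin{thm}[Main Theorem I]
For an arbitrary class $\mathcal G$ of finite graphs the following are
equivalent.
\begin{enumerate}
\item For every $k$, the function $D_k$ is bounded on $\mathcal G$.
\item The function $D_{10}$ is bounded on $\mathcal G$.
\item There is a $c$ such that all graphs in $\mathcal G$ are $c$-tame.
\end{enumerate}
\end{thm}

For instance, the graphs made of $n$ triangles on a common edge admit a
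degree bound independent of $n$. The bound is lost if that one edge is
deleted, and there is no bound for chains of $n$ triangles in which
consecutive triangles share a vertex.

Hidden states make an essential difference here. Draisma and Oosterhof
\cite{DO18} proved a degree bound for fully observed Markov random fields
obtained by gluing copies of finitely many graphs along \emph{any} common
subgraph. With hidden states, this fails already for gluing along two
non-adjacent vertices. It also fails for the \emph{restricted Boltzmann
machine} \cite{CMS10}, the model on the complete bipartite graph $K_{m,n}$
with $m$ hidden and $n$ observed binary vertices.

\begin{thm}[Main Theorem II]
Let $m\geq3$ and $n\geq 2m+1$. Every system of equations that defines the
Zariski closure of the restricted Boltzmann machine with $m$ hidden and $n$
observed vertices contains an equation of degree at least $n-2m+1$.
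\end{thm}

The membership test in \cite{DE15} is derived from the finiteness of the
equations and is not explicit. Our third theorem shows that an efficient
test does not require a degree bound.

\begin{thm}[Main Theorem III]
Fix $k$ and $\tau$. There is an explicit algorithm whose input is a model
with at most $k$ states per vertex on an $n$-vertex graph of treewidth at
most $\tau$, together with the table of a rational probability distribution
$P$, and which decides whether $P$ lies in the model, whether it lies in its
Euclidean closure, and whether it lies in its Zariski closure. The running
time is $2^{O(n)}$ times a polynomial in the input size. The same holds if
the input also imposes rational affine-linear equations on the parameters.
\end{thm}

As in \cite{DE15}, zero entries of $P$ count towards the input size. So the
running time is polynomial as soon as a fixed fraction of the vertices have
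at least two letters. This covers phylogenetic trees without vertices of
degree two, with transition matrices that are symmetric or equivariant for
any finite group.

The observation behind our upper bound is that a branch of the graph
attached along a vertex or an edge can be contracted with an arbitrary
linear function: the result is absorbed by $\pi_v$ or $A_{uv}$, and so
remains in the model. We show that every tensor satisfying the determinantal
equations of a $c$-gluing is a nested product of matrices, in which such a
contraction merely deletes a factor. The overall strategy of combining
flattenings, contractions and Noetherianity up to symmetry is that of
\cite{DK14,DE15}. For the converse we find four families of unavoidable
induced subgraphs. For each we exhibit a line that meets the closure of a
model in many points without lying in it.

Section~\ref{sec:Form} restates the problem in terms of tensors and
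introduces these four obstructions. Section~\ref{sec:Flat} contains the
linear algebra needed for the upper bound, and Section~\ref{sec:Noeth} the
Noetherianity argument. The lines are constructed in
Section~\ref{sec:Lines}, and Section~\ref{sec:Graphs} shows that graphs
without obstructions are tame. The main theorems are proved in
Section~\ref{sec:Proofs}.

For comparison with Main Theorem II, here are some known degrees for binary
models on complete bipartite graphs.
\begin{description}
\item[One hidden vertex] Cubic equations suffice for all $n$ \cite{LM04}.
\item[Two hidden vertices] For $n=4$ the closure is a hypersurface of degree
$110$ \cite{CTY10}. We do not know whether there is a bound independent of
$n$.
\item[No hidden vertices] The ideal of the fully observed model on $K_{3,n}$
is generated in degree at most $12$ for all $n$ \cite{RS14}.
\end{description}

The scope of Main Theorem I should be kept in mind. It concerns
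set-theoretic equations and pairwise interactions without a symmetry group,
and its upper bound is not explicit. The tensors in our lower bounds have
many zero entries, so we make no claim about equations that are only
required to work on strictly positive distributions.

\section{Tensor formulation of the main results}\label{sec:Form}

All vector spaces are complex and finite-dimensional. For spaces $V_j$ and a
set $I$ of indices we write $V_I:=\bigotimes_{j\in I}V_j$. A
\emph{flattening} of a tensor is the matrix obtained by dividing its factors
into two groups, and a \emph{contraction} applies linear functions to some
of the factors. For a closed subvariety $X$ of a vector space, $\delta(X)$
is the least $D$ such that $X$ is the zero set of polynomials of degree at
most $D$.

\begin{de}
A \emph{$k$-spaced graph} is a graph $\Gamma$ together with maps
$o_v:B_v\to O_v$ as above, where $|B_v|\leq k$. Its \emph{variety}
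$\CV(\Gamma)\subseteq\bigotimes_v\CC^{O_v}$ is the Zariski closure of the
image of \eqref{eq:Psi} on complex parameters.
\end{de}

So $D_k(\Gamma)$ is the maximum of $\delta(\CV(\Gamma))$ over all
$k$-spacings of $\Gamma$. The variety is an irreducible cone. Each of its
points is a Euclidean limit of tensors $\Psi(\pi,A)$ with general
parameters.

\begin{re}\label{re:Cone}
The Zariski closure of the model is the set of tensors in $X=\CV(\Gamma)$
with entry sum $1$. Apart from that linear equation, it needs the same
degree as $X$. Indeed, if it is defined in degree $D$, then by homogenising
we see that the equations of $X$ of degree at most $D$ define $X$ away from
the hyperplane where the entry sum is zero. The space of these equations is
stable under the torus that rescales the letters at each vertex, and this
torus can move any non-zero tensor off that hyperplane.
\end{re}

We call a family of vertex sets \emph{separated} if its members are
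non-empty, connected and pairwise disjoint, and no edge joins two of them. A
\emph{hub set} consists of two non-adjacent vertices or of three pairwise
adjacent vertices.

\begin{de}\label{de:Obs}
An \emph{obstruction of order $n$} in a graph is one of the following.
\begin{description}
\item[Clique] A complete subgraph on $n$ vertices.
\item[Cycle] An induced cycle of length at least $n$.
\item[Bundle] A hub set $H$ and a separated family of $n$ sets disjoint from
$H$, each of which contains a neighbour of every vertex in $H$.
\item[Braced path] An induced path and a separated family of sets disjoint
from it, called \emph{braces}, with the following property. Call a vertex of
the path \emph{marked} if it has a neighbour in a brace. Then there are at
least $n$ marked vertices, and any two consecutive marked vertices have
neighbours in a common brace.
\end{description}
\end{de}

Main Theorem I will follow from the next, more precise statement.

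\begin{thm}[Main Theorem IV]
Let $n\geq7$. If $\Gamma$ contains an obstruction of order $n$, then
$D_{10}(\Gamma)\geq(n-3)/2$. If it does not, then $\Gamma$ is $c$-tame for a
number $c$ depending only on $n$. For all $c$ and $k$, the function $D_k$ is
bounded on $c$-tame graphs.
\end{thm}

\section{Tensors and flattening}\label{sec:Flat}

In the first two lemmas, $W$ and $V_j$, $j\in J$, are finitely many vector
spaces, and $\Xi_j\subseteq V_j^*$ is an irreducible variety that spans
$V_j^*$. We write $\xi=(\xi_j)_j$ for a point of $\prod_j\Xi_j$. The first
lemma is a variant of the lemmas on contractions of subspaces in
\cite{DK14,DE15}.

\begin{lm}\label{lm:Contract}
Let $E\subseteq W\otimes V_J$ be a subspace of dimension at most $r$. There
is a set $A\subseteq J$ with $|A|\leq r$ such that, for general $\xi$, the
contraction along $\bigotimes_{j\notin A}\xi_j$ is injective on $E$.
\end{lm}

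\begin{proof}
Let $N_A(\xi)\subseteq E$ be the kernel of this contraction, and let $d(A)$
be its dimension for general $\xi$. We have
$N_{A\cup\{j\}}(\xi)\subseteq N_A(\xi)$. It suffices to show that $d(A)>0$
implies $d(A\cup\{j\})<d(A)$ for some $j$.

If there is no such $j$, then on a dense open set $U$ we have
$N_A(\xi)=N_{A\cup\{j\}}(\xi)$ for all $j$. The right-hand side does not
depend on $\xi_j$. So $N_A(\xi)$ is unchanged when we alter one component of
$\xi$ while staying in $U$. From a fixed point of $U$, a general point can
be reached in this way, by altering the components one after the other.
Hence there is a non-zero vector in $E$ that is killed by general
contractions, and therefore by all of them. This is impossible because the
$\Xi_j$ span.
\end{proof}

Let $M$ be the algebra of $r\times r$-matrices. The product of elements
$X_j\in M\otimes V_j$, for $j$ in an ordered set $I$, is an element of
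$M\otimes V_I$. The empty product is $\Id$.

\begin{lm}\label{lm:Product}
Let $x\in W\otimes V_J$ be non-zero, and suppose that for each $I\subseteq
J$ its flattening in $(W\otimes V_{J\setminus I})\otimes V_I$ has rank at
most $r$. Let $U_j\subseteq V_j$ be the smallest subspaces with $x\in
W\otimes U_J$, and fix an order on $J$. Then there is a set $S\subseteq J$
with $|S|\leq2r$ such that for general $\xi$ we can write
\[ x=L\Big(\prod_{j\notin S}X_j\Big),\qquad X_j\in M\otimes U_j,\qquad
\xi_j(X_j)=\Id, \]
for some linear map $L:M\to W\otimes U_S$.
\end{lm}

\begin{proof}
Among the given flattenings choose one of maximal rank $\rho$. Apply
Lemma~\ref{lm:Contract} to its column space and to its row space. This gives
disjoint sets $A,B\subseteq J$ of size at most $r$ with the following
property. Put $S:=A\cup B$ and $N:=J\setminus S$. For $u\in\prod_{j\in
N}V_j^*$, let $x(u)$ be the contraction of $x$ along $u$, regarded as a
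matrix in $(W\otimes V_A)\otimes V_B$. Then $x(\xi)$ has rank $\rho$ for
general $\xi$. Choose matrices $P,Q$ with $Px(\xi)Q=\Id_\rho$.

For a partition $N=I\sqcup I'$, the matrix
\[ \begin{pmatrix}\Id_\rho&Px(\xi_I,u_{I'})\\
x(u_I,\xi_{I'})Q&x(u_I,u_{I'})\end{pmatrix} \]
is obtained by linear maps on rows and columns from a flattening of $x$. It
therefore has rank $\rho$, so that
\[ x(u_I,u_{I'})=x(u_I,\xi_{I'})\,QP\,x(\xi_I,u_{I'}). \]
Put $H(u):=Px(u)Q$. The cases $I=\emptyset$ and $I=N$ give
$x(u)=x(\xi)Q\,H(u)\,Px(\xi)$. The general case gives
$H(u_I,u_{I'})=H(u_I,\xi_{I'})H(\xi_I,u_{I'})$. By induction, $H(u)$ is the
product of the matrices $X_j(u_j):=H(u_j,\xi_{N\setminus\{j\}})$. These
have entries in $U_j$ and satisfy $X_j(\xi_j)=\Id_\rho$.

Finally, enlarge $X_j$ to an $r\times r$-matrix by repeating its first
diagonal entry along the rest of the diagonal. For $L$ take the map that
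sends a matrix with upper left block $H$ to $x(\xi)QHPx(\xi)$, followed by
projections $V_j\to U_j$ for $j\in S$.
\end{proof}

Bridges are dealt with by the argument used for trees in \cite{AR08,DK09}.

\begin{lm}\label{lm:Bridge}
Suppose that $\Gamma$ consists of disjoint graphs $\Gamma'$ and $\Gamma''$
and one further edge $uv$, with $u\in\Gamma'$ and $v\in\Gamma''$. Let
$\Gamma'+v$ and $\Gamma''+u$ be the corresponding induced subgraphs. Then
\[ D_k(\Gamma)\leq\max\{k+1,\ D_k(\Gamma'+v),\ D_k(\Gamma''+u)\}. \]
For a disjoint union, the same holds with $\Gamma'$ and $\Gamma''$ on the
right.
\end{lm}

\begin{proof}
Fix a $k$-spacing, and let $x\neq0$ satisfy all equations of $\CV(\Gamma)$
up to the stated degree. Flatten $x$ according to $\Gamma',\Gamma''$. Its
rank $\rho$ is at most $k$. Choose $P,Q$ with $PxQ=\Id_\rho$, so that
$x=(xQ)(Px)$.

A tensor $\Psi(\pi,A)$ flattens to a product $Y'A_{uv}Y''$, where $Y'$ and
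$Y''$ depend only on the parameters of $\Gamma'$ and $\Gamma''$,
respectively. Hence the linear map $y\mapsto yQ$ sends $\CV(\Gamma)$ into
$\CV(\Gamma'+v)$, where $v$ is now observed with $\rho$ states. Pulling back
equations shows that $xQ\in\CV(\Gamma'+v)$. Likewise
$Px\in\CV(\Gamma''+u)$. Since $A_{uv}$ is an arbitrary matrix, products of
points of these two varieties lie in $\CV(\Gamma)$. For a disjoint union,
use the same argument with $\rho=1$.
\end{proof}

\section{Nested products and equivariant Noetherianity}\label{sec:Noeth}

Fix $c$ and $k$, and put $r:=k^c$. The construction of a $c$-gluing $\Gamma$
is recorded by a rooted tree $T$ of depth at most $c$. Each node $t$ of $T$
has a \emph{bag}, the vertex set of the graph glued on at $t$. This is a
tree decomposition of $\Gamma$ in which every bag other than the root bag
meets its parent bag in a vertex or an edge.

Given a $k$-spacing, let $V_t$ be the tensor product of the $\CC^{O_v}$ over
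the vertices $v$ that first appear in the bag of $t$. Let $V^t$ be the
tensor product of the $V_s$ over the subtree rooted at $t$. For a set $I$ of
children of a node $t$, we call the flattening that separates
$\bigotimes_{s\in I}V^s$ from the remaining factors a \emph{sibling
flattening}. Splitting the sum \eqref{eq:Psi} according to the states in the
bag of $t$ shows that sibling flattenings have rank at most $r$ on
$\CV(\Gamma)$.

A \emph{plan} is such a tree $T$, with its $k$-spaced graph, in which the
children of each node are ordered and at most $2r$ of them are declared
\emph{special}. The other children are \emph{ordinary}. Suppose that at each
node $t$, with special children $s_1<\dots<s_p$, we are given a linear map
$C_t:M^{\otimes(p+1)}\to M\otimes V_t$. Define $X_t\in M\otimes V^t$
recursively by
\begin{equation}\label{eq:Nested}
X_t=C_t\Big(X_{s_1}\otimes\dots\otimes X_{s_p}\otimes
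\prod_{s\text{ ordinary child of }t}X_s\Big).
\end{equation}
Let $\Phi_T(C)$ be the $(1,1)$-entry of the matrix at the root. This is a
tensor in the ambient space of $\CV(\Gamma)$ that depends polynomially on
$C=(C_t)_t$.

\begin{prop}\label{prop:Nested}
Let $x\neq0$ be a tensor whose sibling flattenings have rank at most $r$.
Then $T$ can be made into a plan such that $x=\Phi_T(C)$ for some $C$ with
the following property: for each ordinary node $s$ there is a
$\xi^s\in(V^s)^*$ with $\xi^s(X_s)=\Id$.
\end{prop}

\begin{proof}
Let $U_t\subseteq V^t$ be the image of the flattening of $x$ that separates
$V^t$ from the other factors. Its dimension is at most $r$, so we can choose
$x_t\in M\otimes U_t$ whose entries span $U_t$. At the root we choose
$\Id\otimes x$. For a set $I$ of children of $t$, the flattenings of $x_t$
and of $x$ have the same image in $\bigotimes_{s\in I}V^s$.

Hence Lemma~\ref{lm:Product} applies to $x_t$, with $W=M\otimes V_t$, with
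the spaces $V^s$ of the children, and with $\Xi_s=(V^s)^*$. Declare the
children in the resulting set $S$ special. For each ordinary child $s$ the
lemma gives $\xi^s$ and $X_s\in M\otimes U_s$. For special nodes and for the
root put $X_s:=x_s$.

The entries of $X_t$ lie in $U_t$, so $X_t$ is obtained from $x_t$ by a
linear map on $M$. Also, for special $s$, every vector in $U_s$ is a linear
combination of the entries of $X_s$. Substituting these two facts into the
expression for $x_t$ from Lemma~\ref{lm:Product} gives a relation of the
form \eqref{eq:Nested}.
\end{proof}

To compare plans, number the vertices in each bag and the states and letters
at each vertex. The \emph{label} of a node consists of the numbered
$k$-spaced graph on its bag, the way in which it is glued to the parent bag,
whether the node is special, and its number of special children. There are
finitely many labels. An \emph{embedding} $\iota:T\to T'$ of plans is an
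injection that preserves the root, parents, labels, and the order among
siblings.

Let $R_T$ be the polynomial ring in the entries of all $C_t$. An embedding
induces a homomorphism $\iota:R_T\to R_{T'}$. The next lemma adapts the
Gr\"obner argument of \cite{Cohen67,HS12} to trees of bounded depth.

\begin{lm}\label{lm:Noeth}
Let $T_1,T_2,\ldots$ be plans and let $f_i\in R_{T_i}$. Then for some $i$
the polynomial $f_i$ lies in the ideal $I_i\subseteq R_{T_i}$ generated by
all $\iota f_j$, where $j<i$ and $\iota:T_j\to T_i$ is an embedding.
\end{lm}

\begin{proof}
Order the monomials of $R_T$ lexicographically, listing the nodes in
depth-first order. Embeddings respect these orders. A plan together with a
monomial is an ordered tree of depth at most $c$ in which each node carries
a label and an exponent vector. By Dickson's lemma, these pairs are
well-quasi-ordered by equality of labels and componentwise comparison of
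exponents. Higman's lemma \cite{Higman52} says that finite sequences over a
well-quasi-order are well-quasi-ordered by subsequence domination. Applying
it once for each level, we find that in any infinite sequence of monomials
$m_i\in R_{T_i}$ there are $j<i$ and an embedding $\iota$ such that $\iota
m_j$ divides $m_i$.

Suppose that $f_i\notin I_i$ for all $i$. Choose $g_i\in
(I_i+(f_i))\setminus I_i$ with least leading monomial $m_i$, and take
$j,i,\iota$ as above. Then $\iota g_j$ lies in $I_i$ and has leading
monomial $\iota m_j$. Subtracting a multiple of it from $g_i$ contradicts
the minimality of $m_i$.
\end{proof}

\begin{thm}\label{thm:Gluing}
The function $D_k$ is bounded on $c$-gluings.
\end{thm}

\begin{proof}
Suppose not. Then we can recursively choose $k$-spaced $c$-gluings
$\Gamma_i$, tensors $x_i$, and equations $F_i$ of $\CV(\Gamma_i)$ such that
$F_i(x_i)\neq0$, while $x_i$ satisfies all equations of $\CV(\Gamma_i)$ of
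degree at most
\[ \max\{r+1,\deg F_1,\ldots,\deg F_{i-1}\}. \]
In particular $x_i$ is non-zero and its sibling flattenings have rank at
most $r$. Write $x_i=\Phi_{T_i}(C^{(i)})$ as in
Proposition~\ref{prop:Nested}, and put $f_i:=F_i\circ\Phi_{T_i}$.

Let $j<i$ and let $\iota:T_j\to T_i$ be an embedding. It identifies
$\Gamma_j$ with an induced subgraph of $\Gamma_i$. All special children of
nodes in its image lie in its image. So the complement of the image consists
of subtrees rooted at ordinary nodes $s$. Let $\gamma$ be the contraction
along the corresponding $\xi^s$.

In \eqref{eq:Nested}, the contraction $\gamma$ replaces each such $X_s$ by
$\Id$. Hence $\gamma(x_i)$ is the value of $\Phi_{T_j}$ at the restriction
of $C^{(i)}$, and
\[ (\iota f_j)(C^{(i)})=F_j(\gamma(x_i)). \]
In \eqref{eq:Psi}, contracting $V^s$ and summing over the states of the
vertices in it leaves a function of the states on the vertex or edge along
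which $s$ is glued. This function can be absorbed into a $\pi_v$ or an
$A_{uv}$. Therefore $\gamma$ maps $\CV(\Gamma_i)$ into $\CV(\Gamma_j)$. So
$F_j\circ\gamma$ is an equation of $\CV(\Gamma_i)$ of degree at most $\deg
F_j$, and it vanishes at $x_i$.

Thus the ideal $I_i$ vanishes at $C^{(i)}$, whereas $f_i$ does not. This
holds for all $i$ and contradicts Lemma~\ref{lm:Noeth}.
\end{proof}

\section{Obstructions and lines}\label{sec:Lines}

All our lower bounds use the following fact.

\begin{lm}\label{lm:Line}
Let $\omega(t)$ depend affine-linearly on $t\in\CC$. If $\omega(t)$ lies in
the variety $X$ for at least $m$ values of $t$, but not for all $t$, then
$\delta(X)\geq m$.
\end{lm}

\begin{proof}
An equation of $X$ of degree less than $m$ vanishes at all $\omega(t)$.
\end{proof}

We first simplify the obstructions.

\begin{lm}\label{lm:Reduce}
Let $\Gamma'$ be a $k$-spaced graph whose underlying graph is obtained from
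$\Gamma$ by one of the following operations:
\begin{enumerate}
\item deleting a vertex;
\item replacing a vertex of degree two with non-adjacent neighbours by an
edge;
\item contracting a connected set $C$ to a vertex that is observed in
$\Gamma'$.
\end{enumerate}
Then $\Gamma$ has a $k$-spacing that agrees with that of $\Gamma'$ at the
unaffected vertices and satisfies
$\delta(\CV(\Gamma))\geq\delta(\CV(\Gamma'))$.
\end{lm}

\begin{proof}
In (1) give the vertex a single state, and in (2) make it hidden with $k$
states. In both cases the two varieties coincide.

In (3) make all vertices in $C$ observed, with the state set of the
contracted vertex. Restriction to words that are constant on $C$ maps
$\CV(\Gamma)$ into $\CV(\Gamma')$. Extension by zero maps $\CV(\Gamma')$
into $\CV(\Gamma)$: put identity matrices on the edges inside $C$, and
all-one matrices on superfluous edges leaving $C$. Hence $\CV(\Gamma')$ is a
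linear section of $\CV(\Gamma)$.
\end{proof}

For cliques and cycles no hidden states are needed. The equations below are
cycle binomials of the kind familiar from \cite{DS98}. The use of
triangulated surfaces for complete graphs is due to Kr\'al', Norine and
Pangr\'ac \cite{KNP10}.

\begin{prop}\label{prop:Clique}
For $m\geq2$ we have $D_2(K_{2m+2})\geq m$.
\end{prop}

\begin{proof}
Take observed binary vertices $a$, $b$ and $i\in\ZZ/2m\ZZ$, and identify
words with sets of vertices. Let $\omega(t)$ be supported on the sets
$\{a,i,i+1\}$ and $\{b,i,i+1\}$. Its value is $t$ on $\{a,i,i+1\}$ for even
$i$, and $1$ on the rest of the support.

For general parameters, the ratio of the entries at $\{a,i,i+1\}$ and
$\{b,i,i+1\}$ has the form $f_if_{i+1}$. So the product of these ratios over
even $i$ equals the product over odd $i$. Hence $\omega(t)\in\CV$ implies
$t^m=1$.

Conversely, if $t^m=1$, there are $f_i$ such that $f_if_{i+1}$ equals $t$
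for even $i$ and $1$ for odd $i$. Put $q_{ai}=f_i$ and $q_{bi}=q_{i,i+1}=1$,
and put $q_{uv}=0$ for all other pairs. The tensor
$w\mapsto\eps^{3-|w|}\prod_{\{u,v\}\subseteq w}q_{uv}$ lies in $\CV$ and
tends to $\omega(t)$ as $\eps\to0$. Now apply Lemma~\ref{lm:Line}.
\end{proof}

\begin{prop}\label{prop:Cycle}
For $m\geq3$, the cycle of length $m+3$ has $D_8\geq m-1$.
\end{prop}

\begin{proof}
Let the vertices $0,\ldots,m+2$ be observed, with states
$\sL_0,\sL_1,\sR_0,\sR_1,\sa,\sbb,\mathsf d,\mathsf d'$. Consider the pairs
$(i,j)$ of the forms
\[ (i,i+2)\ \ (1\leq i\leq m-1),\qquad (i,i+1)\ \ (2\leq i\leq m-1),\qquad
(1,m+1). \]
They are the edges of a bipartite cycle of length $2m-2$, in which the pairs
of the first form alternate with the others. For such a pair and
$h\in\{0,1\}$, let $w_h(i,j)$ be the word with $\sa$ at $i$, with $\sbb$ at
$j$, with $\sL_h$ before $i$ and with $\sR_h$ after $j$. Between $i$ and $j$
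it has $\mathsf d$ if $j=i+2$, and $\mathsf d'$ otherwise. Let $\omega(t)$
be supported on these words, with value $t$ on the $w_1(i,i+2)$ and value
$1$ on the others.

For general parameters, the ratio of the entries at $w_1(i,j)$ and
$w_0(i,j)$ has the form $f_ig_j$. The ratios of $\omega(t)$ are of this
form, or a limit of such, precisely when $t^{m-1}=1$.

In that case choose such $f_i,g_j$. On each edge take the $0/1$-matrix that
allows the pairs of letters occurring there in our words. No other word gets
non-zero weight, because the edge from $m+2$ to $0$ forces the subscripts of
$\sL$ and $\sR$ to agree. Now multiply the entry $(\sL_1,\sa)$ on the edge
$(i-1,i)$ by $f_i$, and the entry $(\sbb,\sR_1)$ on the edge $(j,j+1)$ by
$g_j$. This yields $\omega(t)$, and Lemma~\ref{lm:Line} applies.
\end{proof}

\begin{prop}\label{prop:Bundle}
A graph containing a bundle of order $4m$ has $D_8\geq2m$.
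\end{prop}

\begin{proof}
By Lemma~\ref{lm:Reduce} we may assume that the graph consists of the hubs
and of observed binary vertices $1,\ldots,4m$, each adjacent to the hubs
only. Identify words on these vertices with subsets $w$. For a vector $z$
write $z_w:=\prod_{j\in w}z_j$. Put $\alpha:=\{1,\ldots,2m\}$ and
$\beta:=\{2m+1,\ldots,4m\}$.

If there are three hubs $u,u',v$, let $u'$ and $v$ be observed and binary.
Let $u$ have states $0,1,\sigma,\sigma'$, where $\sigma$ and $\sigma'$ both
show the letter $*$. If there are two hubs, one of them is $v$, and the
other has eight states and plays the role of the pair $(u,u')$. In both
cases we write a tensor as a pair $(x_0,x_1)$ according to the letter at
$v$. Its entries are $x_e(h,w)$ with $h\in\{0,1,*\}\times\{0,1\}$.

Let $y(h,w)$ be $1$ at
\[ (00,\alpha),\quad(01,\alpha),\quad(10,\alpha),\quad(11,\beta),\quad
(*0,\{j\})\ \ (1\leq j\leq 4m), \]
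and $0$ elsewhere. Then $y$ lies in the variety of the graph without $v$, as
the limit for $\eps\to0$ of the following parameters. At each vertex $j$,
the states $u=0$, $u=1$, $u'=0$, $u'=1$ give weight $1$ to the letter of
$\alpha$, and weights $\eps^3$, $\eps$, $1$, $\eps^{-2}$, respectively, to
the letter of $\beta$. The states $\sigma$ and $\sigma'$ give the weight
vectors $(1,\eps)$ and $(1,0)$. The pairs $00$, $01$, $10$ of states of
$(u,u')$ have weight $1$. The pairs $11$, $\sigma0$, $\sigma'0$ have weights
$\eps^{4m}$, $\eps^{-1}$, $-\eps^{-1}$, and the two other pairs have weight
$0$.

Using the edges between $v$ and the vertices $j$, we see that $\CV$ contains
the tensor with $x_0=y$ and $x_1(h,w)=z_wy(h,w)$, for any $z$. Take $z_j=1$
on $\alpha$ and $z_j=t$ on $\beta$. Let $\omega(t)$ be this tensor with the
entry $x_1(11,\beta)=t^{2m}$ replaced by $1$. It is affine-linear in $t$,
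and it lies in $\CV$ if $t^{2m}=1$.

For the converse, take general parameters. There is then a vector $z$ such
that for $h\in\{0,1\}^2$ the ratio $R(h,w):=x_1(h,w)/x_0(h,w)$ equals
$c_hz_w$. For both kinds of hub set, the constants satisfy
$c_{00}c_{11}=c_{01}c_{10}$. Furthermore,
\[ x_0(*0,w)=\lambda p_w+\mu q_w,\qquad
x_1(*0,w)=z_w(\lambda'p_w+\mu'q_w) \]
for certain vectors $p,q$ and scalars $\lambda,\mu,\lambda',\mu'$. For a
function $f$ of $w$ put
$\kappa_{ij}(f):=f(\emptyset)f(\{i,j\})-f(\{i\})f(\{j\})$. For
$f(w)=\lambda p_w+\mu q_w$ this equals $\lambda\mu(p_i-q_i)(p_j-q_j)$. Hence
\[ K_{ij}:=\kappa_{ij}(x_1(*0,\cdot))\big/\kappa_{ij}(x_0(*0,\cdot)) \]
is $z_iz_j$ times a constant independent of $i,j$. Computing
$z_\beta/z_\alpha$ in two ways gives
\[ \frac{R(00,\alpha)R(11,\beta)}{R(01,\alpha)R(10,\alpha)}
=\prod_{i=1}^m\frac{K_{2m+2i-1,\,2m+2i}}{K_{2i-1,\,2i}}. \]
At $\omega(t)$ no denominator vanishes, and the identity reads $1=t^{2m}$.
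Lemma~\ref{lm:Line} completes the proof.
\end{proof}

For braced paths, the idea is to make the braces transport an unobservable
basis of $\CC^2$ along the path, and to prescribe one basis vector at each
end.

\begin{prop}\label{prop:Braced}
Let $N\geq1$. A graph containing a braced path with $N+5$ marked vertices
has $D_{10}\geq N$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:Reduce} we may assume that the graph consists of a path
$u_{-1},u_0,\ldots,u_{N+3}$ of marked vertices and of braces that are single
observed vertices with states $0,1,2$. For $0\leq i\leq N+1$, call
$u_iu_{i+1}$ \emph{edge $i$}, and choose a brace adjacent to both of its
ends. Let $g_i\in\{1,2\}$ have the parity of $i$. We say that edge $i$ is
\emph{on} if its brace is in state $g_i$, and \emph{off} otherwise.

Each $u_i$ has the nine letters
$\sL,\sll_1,\sll_2,\sa,\sS,\sbb,\sr_1,\sr_2,\sR$. Two states show the letter
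$\sS$, and one state shows each of the other letters. A word on the path is
\emph{admissible} if it starts with $\sL$ or an $\sll_p$, ends with $\sR$ or
an $\sr_q$, and its consecutive pairs are among
\[ \sL\sL,\ \sL\sll_p,\ \sll_p\sa,\ \sll_p\sS,\ \sa\sbb,\ \sa\sS,\ \sS\sS,\
\sS\sbb,\ \sS\sr_q,\ \sbb\sr_q,\ \sr_q\sR,\ \sR\sR. \]

\emph{The line.} Let $e_1,e_2$ be the standard column vectors in $\CC^2$,
and put $v(s):=se_1+e_2$. To edge $i$ we attach a column $\mu_i$, a row
$\nu_i$, a matrix $T_i$ and a scalar $a_i$:
\[ \begin{array}{l|cccc}
&\mu_i&\nu_i&T_i&a_i\\ \hline
i=0&v(1)&(1,-1)&\Id&2\\
1\leq i\leq N&e_1&(0,1)&\diag(-1,1)&t\\
i=N+1&v(2)&(1,-2)&\Id&2
\end{array} \]
An entry of $\omega(t)$ is zero if the word on the path is not admissible.
It is also zero if some edge $i$ is on while $u_i$ shows an $\sll_p$ or
$u_{i+1}$ shows an $\sr_q$. Otherwise it is the product, along the path, of
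the following factors:
\begin{itemize}
\item $e_p^{\top}$ for the pair $\sll_p\sS$, and $e_q$ for the pair
$\sS\sr_q$;
\item $\nu_i$, $\Id$, $\mu_i$ for the pairs $\sa\sS$, $\sS\sS$, $\sS\sbb$,
respectively, on an edge $i$ that is off;
\item $\nu_i$, $T_i$, $a_i\mu_i$ for these pairs on an edge $i$ that is on;
\item $1$ for all other pairs.
\end{itemize}
An admissible word contains $\sS\sbb$ at most once, so $\omega(t)$ is
affine-linear in $t$. For $t\neq\pm1$ put $\lambda:=(t-1)/(t+1)$. We claim
that $\omega(t)\in\CV$ if and only if $\lambda^N=2$. This condition holds
for exactly $N$ values of $t$, so the proposition follows from the claim and
Lemma~\ref{lm:Line}.

\emph{Sufficiency.} Suppose that $\lambda^N=2$; then $t\neq0$. Put $s_0:=1$,
$s_{N+2}:=2$, and $s_i:=\lambda^{i-1}$ for $1\leq i\leq N+1$. For $1\leq
i\leq N$, let $F_i$ fix $v(s_i)$ and multiply $e_1$ by $t$, and let $F_i'$
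fix $v(s_{i+1})$ and multiply $e_1$ by $-1/t$. For $i=0,N+1$, let $F_i$ fix
$e_1$ and double $v(s_i)=v(s_{i+1})$, and put $F_i':=F_i^{-1}$. Then for all
$i$,
\begin{equation}\label{eq:F}
\nu_iF_i'=\nu_i,\qquad F_iF_i'=T_i,\qquad F_i\mu_i=a_i\mu_i.
\end{equation}
For $1\leq i\leq N$, the middle identity applied to $v(s_{i+1})$ amounts to
$(t+1)s_{i+1}=(t-1)s_i$. The other verifications are immediate.

Give the edges of the path the factors listed for the off position, with
zeros to enforce admissibility. When edge $i$ is on, let its brace insert
$F_i$ at $u_i$ and $F_i'$ at $u_{i+1}$ wherever these vertices show $\sS$.
Let it also give weight zero to the $\sll_p$ at $u_i$ and to the $\sr_q$ at
$u_{i+1}$. By \eqref{eq:F} this produces $\omega(t)$. Now identify the two
states showing $\sS$ at $u_i$ with the basis $e_1,v(s_i)$. In this basis
$F_{i-1}'$ and $F_i$ are diagonal, so all insertions are given by matrices
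on the edges between the path and the braces. Hence $\omega(t)\in\CV$.

\emph{Necessity.} Suppose that $\omega(t)$ is the limit of a sequence of
tensors $x$ with general parameters. Let $x_g$ be the part of $x$ where all
braces are in state $g$. It is a tensor of the form \eqref{eq:Psi} on the
path alone. We may take its edge matrices $A$ independent of $g$, and its
vertex weights equal to $1$ for $g=0$.

For a word $Z$ in $\sa,\sS,\sbb$, let $x_g^i[p,Z,q]$ be the entry at the
admissible word containing $\sll_pZ\sr_q$ with $\sll_p$ at $u_{i-1}$. Fix
$i$, let $g\in\{0,g_i\}$, and consider the ratios
$x_g^i[p,Z,q]/x_g^i[p,\sa\sbb,q]$. For $Z=\sS\sS$ they form a matrix $Y_g$.
For $Z=\sS\sbb$ and $q=1$ they form a column $y_g$, and for $Z=\sa\sS$ and
$p=1$ a row $y_g'$. Edges $i-1$ and $i+1$ are not on, so the denominators
tend to $1$, and
\begin{equation}\label{eq:Limits}
(Y_0,y_0,y_0')\to(\Id,\mu_i,\nu_i),\qquad
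(Y_{g_i},y_{g_i},y_{g_i}')\to(T_i,a_i\mu_i,\nu_i).
\end{equation}

Let $\Lambda_i$ be the $2\times2$-matrix with rows
$A(\sll_p,\sS)/A(\sll_p,\sa)$, taken on $u_{i-1}u_i$. Let $\Lambda_i'$ be
the matrix with columns $A(\sS,\sr_q)/A(\sbb,\sr_q)$, taken on
$u_iu_{i+1}$. All weights further out cancel in the ratios, so
\[ Y_g=\Lambda_iE_g\,\hat Y\,E_g'\Lambda_{i+1}',\qquad
y_g=\Lambda_iE_g\,\hat y,\qquad y_g'=\hat y'E_g'\Lambda_{i+1}'. \]
Here $\hat Y,\hat y,\hat y'$ do not depend on $g$, the matrices $E_g,E_g'$
are diagonal, and $E_0=E_0'=\Id$. Put
\[ F_i:=\Lambda_iE_{g_i}\Lambda_i^{-1},\qquad
F_i':=(\Lambda_{i+1}')^{-1}E_{g_i}'\Lambda_{i+1}'. \]
Then
\[ F_iy_0=y_{g_i},\qquad F_i'=Y_0^{-1}F_i^{-1}Y_{g_i},\qquad
y_{g_i}'Y_{g_i}^{-1}F_i=y_0'Y_0^{-1}. \]
After passing to a subsequence, suitable scalar multiples of the pair
$(F_i,1)$ converge to a non-zero pair $(G_i,f_i)$. By \eqref{eq:Limits} and
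$\nu_iT_i=\nu_i$,
\begin{equation}\label{eq:G}
G_i\mu_i=f_ia_i\mu_i,\qquad\nu_iG_i=f_i\nu_i.
\end{equation}
Since $a_i\neq1$, the matrix $G_i$ is not scalar. The adjugate of a
$2\times2$-matrix is linear in its entries, so scalar multiples of $F_i'$
converge to $G_i':=\adj(G_i)T_i$.

For $1\leq i\leq N+1$, the conjugate of $F_{i-1}'$ by $\Lambda_i\Lambda_i'$
commutes with $F_i$, because both are conjugates of diagonal matrices by
$\Lambda_i$. Moreover $\Lambda_i\Lambda_i'$ is a scalar multiple of the
matrix with entries
\[ \frac{x_0^i[p,\sS,q]}{x_0^i[p,\sa\sbb,1]\ x_0^{i-1}[1,\sa\sbb,q]}, \]
and this matrix tends to $\Id$. Hence $G_{i-1}'$ commutes with $G_i$.

Commuting non-scalar $2\times2$-matrices have the same eigenvectors. The
matrix $G_0'=\adj(G_0)$ is non-scalar with eigenvector $v(1)$, so $v(1)$ is
an eigenvector of $G_1$. For $1\leq i\leq N$, equation \eqref{eq:G} gives
\[ G_i=\begin{pmatrix}f_it&b\\0&f_i\end{pmatrix},\qquad
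G_i'=\begin{pmatrix}-f_i&-b\\0&f_it\end{pmatrix} \]
for some $b$. If $v(s)$ is an eigenvector of $G_i$, then $b=f_i(1-t)s$, and
hence $f_i\neq0$. So $G_i'$ is non-scalar with eigenvectors $e_1$ and
$v(\lambda s)$, and these are also eigenvectors of $G_{i+1}$. By induction,
$G_{N+1}$ has the eigenvectors $e_1$ and $v(\lambda^N)$. By \eqref{eq:G} it
also has the eigenvector $v(2)$. As it is not scalar, $\lambda^N=2$.
\end{proof}

\section{Graphs without obstructions}\label{sec:Graphs}

We use the theorem of Galvin, Rival and Sands \cite{GRS82} in the following
form: for every $n$, a graph with a sufficiently long path contains $K_n$,
$K_{n,n}$, or a path of length $n$ as an induced subgraph. A related list of
unavoidable induced subgraphs, for $2$-connected graphs, is given in
\cite{ADO23}.

Recall that the \emph{treedepth} of the empty graph is $0$. That of a
connected graph $K$ is one more than the least treedepth of a graph $K-v$,
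and that of any other graph is the maximum over its components. A
depth-first search tree shows that it is at most the number of vertices of a
longest path.

\begin{prop}\label{prop:Structure}
For each $n\geq3$ there is a $c$ such that every connected bridgeless graph
$K$ without an obstruction of order $n$ is a $c$-gluing.
\end{prop}

\begin{proof}
Let $P$ be an induced path and $C$ a connected set disjoint from it. Call
the vertices of $P$ with a neighbour in $C$ the \emph{attachments} of $C$.
Consecutive attachments are at distance less than $n$ along $P$. Indeed,
otherwise the segment between them and a shortest connection through $C$
would form an induced cycle of length at least $n$.

We first show that $K$ has diameter less than $n^2$. Given two distinct
vertices, let $z_0,\ldots,z_p$ be these vertices together with the cut
vertices that separate them, in order. Then $z_{i-1}$ and $z_i$ lie in a
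common block, which is $2$-connected because $K$ has no bridges. In that
block choose internally disjoint paths $P_i,Q_i$ from $z_{i-1}$ to $z_i$,
such that $P_i$ is induced and $Q_i$ has an interior vertex. The blocks are
distinct, so the union of the $P_i$ is an induced path, and the interiors of
the $Q_i$ make it into a braced path. It has fewer than $n$ marked vertices,
among them its ends. So its length is less than $n^2$.

Now let $P$ be any induced path. Each component of $K-P$ has fewer than $n$
attachments, since it can serve as a single brace. Its attachments therefore
span less than $n^2$ edges of $P$. A shortest path between the ends of $P$
has fewer than $n^2$ edges, and between successive visits to $P$ it advances
less than $n^2$ along $P$. So $P$ has length less than $n^4$. An induced
$K_{n,n}$ contains a bundle of order $n$. By the theorem above, the
treedepth of $K$ is thus at most a number $h$ depending only on $n$.

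For a vertex set $C$, let $\partial C$ be the set of vertices outside $C$
with a neighbour in $C$. Call a connected set $C$ \emph{good} if $\partial
C$ is empty, a vertex or an edge, and \emph{bad} otherwise. If $C$ is bad,
then $\partial C$ contains a hub set.

To a good set $C$ we attach a bag $S$ as follows. Start with $\partial C$
and a vertex whose removal lowers the treedepth of $C$. As long as
$C\setminus S$ has bad components, add to $S$ one vertex from each of them,
chosen so as to lower its treedepth. Good components are not affected, so
this stops after at most $h$ rounds. Since there is no bundle of order $n$,
each round adds fewer than $n|S|^3$ vertices. So the final size of $S$ is
bounded in terms of $n$.

All components $C'$ of $C\setminus S$ are now good and have smaller
treedepth than $C$. Their bags, constructed in the same way, meet $S$ in
$\partial C'$, which is a vertex or an edge. Starting with the whole vertex
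set of $K$, we obtain $K$ by at most $h$ rounds of gluing graphs of bounded
size along vertices and edges.
\end{proof}

\section{Proofs of the main theorems}\label{sec:Proofs}

\begin{proof}[Proof of Main Theorem IV]
For the four obstructions of order $n\geq7$,
Propositions~\ref{prop:Clique}--\ref{prop:Braced} give the lower bounds
$\lfloor n/2\rfloor-1$, $n-4$, $2\lfloor n/4\rfloor$ and $n-5$. In the first
two cases we also use Lemma~\ref{lm:Reduce}(1). Each of these bounds is at
least $(n-3)/2$.

The components that remain after the bridges of $\Gamma$ are deleted are
bridgeless induced subgraphs. So the second statement follows from
Proposition~\ref{prop:Structure}.

Finally, let $\Gamma$ be $c$-tame. Apply Lemma~\ref{lm:Bridge} repeatedly,
until all graphs obtained are connected and all their bridges are pendant
edges. Each of them is then a $c$-gluing with pendant edges attached, and
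hence a $(c+1)$-gluing. Now apply Theorem~\ref{thm:Gluing}.
\end{proof}

\begin{proof}[Proof of Main Theorem I]
Clearly (1) implies (2). If (2) holds, then by Main Theorem IV there is an
$n$ such that no graph in $\mathcal G$ contains an obstruction of order $n$,
and (3) follows. The last statement of Main Theorem IV shows that (3)
implies (1).
\end{proof}

\begin{proof}[Proof of Main Theorem II]
Put $p:=n-2m+3\geq4$ and $[p]:=\{1,\ldots,p\}$. Define a tensor $y_t$ on
subsets of $[p]$ as follows. It is $1$ at $\emptyset$, $\{1\}$, $\{2\}$ and
their complements, it is $t$ at $\{3\},\ldots,\{p\}$, and it is $0$
elsewhere.

The tensor $y_1$ lies in the variety of the machine with two hidden
vertices. Indeed, let $\zeta$ be a primitive $p$-th root of unity. Then
$y_1$ is the limit for $\eps\to0$ of
\[ w\mapsto\big((1+\eps)\zeta^{|w|}-1\big)\cdot\eps^{-1}
\Big(\prod_{j\in w}\eps b_j+\prod_{j\notin w}\eps b_j'\Big), \]
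where $b_j=1/(\zeta-1)$ for all $j$, $b_1'=b_2'=1/(\zeta^{-1}-1)$, and
$b_j'=0$ for $j\geq3$. Each of the two factors is a sum of two pure tensors.

Split $[p]$ into sets $I\ni1$ and $J\ni2$ of size at least two. The
corresponding flattening of $y_t$ has rank $4$ for all $t$: the rows
$\emptyset,\{1\},I\setminus\{1\},I$ are independent and span the others. Let
$\tilde y_t$ be the tensor product of $y_t$ with $m-3$ identity matrices of
size $2$. Each of these uses two new observed vertices, which we put on
opposite sides of the flattening. Then $\tilde y_t$ has flattening rank
$2^{m-1}$, and $\tilde y_1$ lies in the variety of the machine with $m-1$
hidden vertices. Three observed vertices remain, and we define
\[ \omega(t):=\tilde y_1\otimes(1,1)^{\otimes3}
+\tilde y_t\otimes(1,2)^{\otimes3}. \]
If $t^{p-2}=1$, then $y_t(w)=t^{|w\setminus\{1,2\}|}y_1(w)$. In that case
one more hidden vertex produces $\omega(t)$, so $\omega(t)\in\CV(K_{m,n})$.
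By Lemma~\ref{lm:Line} and Remark~\ref{re:Cone} it remains to prove the
converse. We use the eigenvalue method for tensor decomposition
\cite{LRA93}.

Put one of the last three vertices on each side of the flattening, and slice
along the third. The slices of $\omega(t)$ are $Y_1+Y_2$ and $Y_1+2Y_2$,
where $Y_1=\tilde y_1\otimes(1,1)^{\otimes2}$ and $Y_2=\tilde
y_t\otimes(1,2)^{\otimes2}$. These two matrices have rank $2^{m-1}$,
independent row spaces, and independent column spaces. So there are matrices
$P,Q$ with $PY_sQ=\Pi_s$, where $\Pi_1,\Pi_2$ are complementary coordinate
projections of $\CC^{2^m}$. Then $Y_s=(Y_1+Y_2)Q\Pi_sP(Y_1+Y_2)$.

Suppose that $\omega(t)$ is a limit of tensors with general parameters.
Their slices have the form $Z_0=AB$ and $Z_1=A\diag(\theta_h)B$. Here the
columns of $A$ and the rows of $B$ are indexed by the hidden states
$h\in\{0,1\}^m$, and $\theta_h=\theta_0\prod_l\gamma_l^{h_l}$. The matrix
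\[ (PZ_1Q)(PZ_0Q)^{-1}=(PA)\diag(\theta_h)(PA)^{-1} \]
tends to $\Pi_1+2\Pi_2$. After passing to a subsequence, there is therefore
a partition $\{0,1\}^m=H_1\sqcup H_2$ into halves such that $\theta_h\to s$
for $h\in H_s$. The spectral projection $\tilde\Pi_s$ for the eigenvalues
near $s$ tends to $\Pi_s$. Hence the contribution of the states in $H_s$ to
$Z_0$, which equals $Z_0Q(PZ_0Q)^{-1}\tilde\Pi_sPZ_0$, tends to $Y_s$.

Each $\gamma_l$ tends to $\frac12$, $1$ or $2$. Since the $\theta_h$ have
exactly two limits, precisely one $\gamma_l$ does not tend to $1$. So $H_1$
and $H_2$ are distinguished by the state of a single hidden vertex.
Consequently, the entrywise ratio of their contributions is a pure tensor.
Let $\rho(w)$ be this ratio at $w\subseteq[p]$, with letter $0$ at the other
vertices. Then $\rho([p])\rho(\emptyset)^{p-1}=\prod_j\rho(\{j\})$, and in
the limit $1=t^{p-2}$.
\end{proof}

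\begin{re}
For real $t>1$, the tensor $\omega(t)$ in this proof is non-negative. After
normalisation it is an explicit probability distribution that lies outside
the Zariski closure of the restricted Boltzmann machine but satisfies all
its equations of degree at most $n-2m$.
\end{re}

\begin{proof}[Proof of Main Theorem III]
Include a scalar factor in $\Psi$ among the $O(n)$ parameters. Then $P$ lies
in the model if and only if $\|\Psi-P\|^2=0$ for some non-negative
parameters satisfying the imposed equations. It lies in the Euclidean
closure if and only if the infimum of $\|\Psi-P\|^2$ over these parameters
is zero. For the Zariski closure, take the infimum over the complex affine
hull of this polyhedron of parameters, which is found by linear programming.
We express $\|\Psi-P\|^2$ by means of $O(n)$ variables and equations of
bounded degree.

Compute a rooted tree decomposition of width at most $\tau$ \cite{Bod96},
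with $O(n)$ nodes and at most two children per node. Define $V_t$ and $V^t$
as in Section~\ref{sec:Noeth}. Let $U_t\subseteq V^t$ be the image of the
flattening of $P$ that separates $V^t$ from the other factors. If some $U_t$
has dimension greater than $k^{\tau+1}$, all three answers are negative.
Otherwise choose a basis of each $U_t$ consisting of slices of $P$. By
linear algebra, expand it in the resulting basis of
$V_t\otimes\bigotimes_sU_s$, where $s$ runs over the children of $t$. The
coefficients have polynomial bit-size.

Assign each factor in \eqref{eq:Psi} to the highest bag containing its
vertex or edge, and the scalar factor to the root. Let $b$ be a choice of
states on the intersection of the bag of $t$ with its parent bag. Let
$\Psi_t(b)\in V^t$ be the partial sum formed from the factors in the subtree
at $t$. It too expands in $V_t$ and the corresponding vectors at the
children, with coefficients of bounded degree in the parameters.

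At each node we now have a list of vectors of bounded length: the basis of
$U_t$ and the $\Psi_t(b)$. Its Gram matrix is a polynomial of bounded degree
in the real and imaginary parts of the parameters and of the Gram matrices
at the children. Introduce real variables $y$ for all of these, writing
non-negative parameters as squares. Let $F(y)$ be the sum of the squares of
the recursion equations and of the linear equations on the parameters. At
the root the list is $P,\Psi$, so where $F$ vanishes, $\|\Psi-P\|^2$ is a
linear function $d(y)$. The questions to be decided are
\[ \exists y\,(F(y)=0\wedge d(y)=0)\quad\text{and}\quad
\forall\eps\,\exists y\,\big(\eps\leq0\vee(F(y)=0\wedge d(y)<\eps)\big). \]

Renegar's algorithm \cite[Theorem 1.1]{Ren92} decides a sentence over the
reals with at most two quantifier blocks, of sizes $n_1,n_2\geq1$, that
involves $s$ integer polynomials of degree at most $e\geq2$ and bit-length
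at most $L$, in time $L^{O(1)}(se)^{O(n_1n_2)}$. Here $s$ and $e$ are
bounded and $n_1n_2=O(n)$, which gives the stated running time.
\end{proof}

\end{document}
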